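\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\begin{document}

\title{A short proof of fast counting and sampling\\ for ferromagnetic two-spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Guo, and Yang (2026) gave fast sampling and approximate counting algorithms for ferromagnetic two-spin systems in which both spins attract, for all external fields below the threshold of Guo, Liu, and Lu (2020).
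We give a short proof of their theorems, with the same parameter range and running times.
The main step is a Lee--Yang type theorem in which the modulus $|x|$ is replaced by $|x|e^{s|\arg x|}$.
It treats all vertex degrees at once, and rests on the sign of a single derivative.
\end{abstract}

\maketitle

\section{Introduction}

A two-spin system assigns one of two states to each vertex of a graph, and weights the assignment by interactions along the edges.
The two basic algorithmic tasks are to sample from the resulting distribution and to estimate its normalising constant, the partition function.

For the ferromagnetic Ising model, Jerrum and Sinclair \cite{JS93} gave a polynomial-time approximate counting algorithm at every temperature.
General ferromagnetic systems are more delicate, because the interaction and the external field may favour opposite spins.
Markov chains handle moderate fields \cite{GJP03,LLZ14}.
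Correlation decay reaches stronger fields, but not when both spins attract \cite{GL18}.
For that case, Guo, Liu, and Lu \cite{GLL20} found a zero-free region of the partition function, which yields a deterministic counting algorithm on bounded degree graphs.
Recently, Feng, Guo, and Yang \cite{FGY26} obtained an efficient sampler in the same regime, and a much faster counting algorithm.

The core of \cite{FGY26} is a zero-freeness theorem with a long proof.
It starts from a disk found in \cite{GLL20} by solving an optimisation problem in several complex variables.
That disk does not work at vertices of degree one, so leaves have to be pruned recursively, and the complex fields created by the pruning have to be controlled by a contraction estimate from \cite{GL18}.

In this paper we replace the disk by a region bounded by two arcs of logarithmic spirals.
With this choice, the optimisation problem, the pruning, and the contraction estimate are no longer needed.
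The algorithm and the theorems below are those of \cite{FGY26}; our contribution is the proof.
The only result that we use without proof is the general mixing theorem of Chen, Liu, and Vigoda \cite{CLV21}, on which \cite{FGY26} also relies.

\subsection{Sampling and counting}

Let $G=(V,E)$ be a graph with $n$ vertices, $m\ge1$ edges, and maximum degree $\Delta$.
Given $\beta,\gamma,\lambda>0$, the weight of $\sigma\in\{0,1\}^V$ is
\[
  w^{\spin}(\sigma)=\lambda^{n_0(\sigma)}\prod_{uv\in E}A_{\sigma_u,\sigma_v},
  \qquad
  A=\begin{pmatrix}A_{0,0}&A_{0,1}\\ A_{1,0}&A_{1,1}\end{pmatrix}
   =\begin{pmatrix}\beta&1\\1&\gamma\end{pmatrix},
\]
where $n_0(\sigma)$ counts the vertices of spin $0$.
Write $Z^{\spin}=\sum_\sigma w^{\spin}(\sigma)$ and $\mu^{\spin}=w^{\spin}/Z^{\spin}$.
The threshold of \cite{GLL20} is
\[
  \lambda^\star=\left(\frac{\gamma}{\beta}\right)^{\pi/(2\alpha)},
  \qquad\text{where }\alpha=\arctan\sqrt{\beta\gamma-1}.
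\]
Throughout, we fix constants
\[
  \gamma>\beta>1\qquad\text{and}\qquad 0<\lambda<\lambda^\star .
\]
The exponent $C$ and the constants in $O(\cdot)$ depend only on $\beta,\gamma,\lambda$, and $\epsilon\in(0,1)$ is an error parameter.

\begin{theorem}[{\cite[Theorem 1]{FGY26}}]\label{thm:sampling}
Given $G$ and $\epsilon$, one can sample from a distribution within total variation distance $\epsilon$ of $\mu^{\spin}$ in time $O\left(\Delta^C n\log\frac n\epsilon\right)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{FGY26}}]\label{thm:counting}
Given $G$ and $\epsilon$, one can compute in time $O\left(\Delta^C\frac{n^2}{\epsilon^2}\log^2\frac n\epsilon\right)$ a random number that lies in $[(1-\epsilon)Z^{\spin},(1+\epsilon)Z^{\spin}]$ with probability at least $2/3$.
\end{theorem}

\subsection{The weighted subgraph model}

The sampler runs a Markov chain on subsets of edges. Set
\[
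  \rho=\frac{\beta-1}{\gamma-1}\in(0,1),\qquad \theta=\frac{(\gamma-1)^2}{\beta\gamma-1}.
\]
The weighted subgraph model of \cite{FGY26} gives $S\subseteq E$ the weight
\[
  w(S)=\theta^{|S|}\prod_{v\in V}\left(1+\lambda(-\rho)^{\deg_S(v)}\right),
\]
where $\deg_S(v)$ is the degree of $v$ in $(V,S)$.
Let $\mu$ be proportional to $w$.
We identify a random subset with its indicator vector $X\in\{0,1\}^E$.
A step of Glauber dynamics picks a uniformly random edge and resamples its state from $\mu$, conditioned on all other edges.
The mixing time $T_{\mathrm{mix}}(\epsilon)$ is the number of steps needed, from the worst initial state, to get within total variation distance $\epsilon$ of $\mu$.

\begin{theorem}[{\cite[Theorem 4]{FGY26}}]\label{thm:mixing}
The weights $w(S)$ are positive, and Glauber dynamics for $\mu$ satisfies $T_{\mathrm{mix}}(\epsilon)=O\left(\Delta^C n\log\frac n\epsilon\right)$.
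The same holds, with the same constants, if $\lambda$ is replaced by any $\lambda'\in(0,\lambda]$.
\end{theorem}

Section~\ref{sec:mixing} reduces Theorem~\ref{thm:mixing} to a stability theorem, which is proved in Section~\ref{sec:stability}.
The new argument is in the latter section.
Sections~\ref{sec:equivalence} and~\ref{sec:annealing} derive Theorems~\ref{thm:sampling} and~\ref{thm:counting} by known arguments, which we give in full.

\section{Proof of the mixing time}\label{sec:mixing}

\subsection{Mixing from spectral independence}

Let $\nu$ be a positive distribution on $\{0,1\}^E$.
A \emph{pinning} $\tau$ fixes the coordinates outside some set $\Lambda\subseteq E$, and $\nu^\tau$ is the conditional distribution on $\Lambda$.
Spectral independence was introduced in \cite{ALO24}; we use the version in \cite{CLV21}.

\begin{definition}
The distribution $\nu$ is \emph{$b$-marginally bounded} if $\nu^\tau(X_e=i)\ge b$ for all $\tau$, $e\in\Lambda$, and $i\in\{0,1\}$.
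It is \emph{$\eta$-spectrally independent} if, for all $\tau$, the eigenvalues of the following matrix, indexed by $\Lambda\times\{0,1\}$, are at most $\eta$:
\[
  \Psi^\tau\big((e,i),(f,j)\big)=
  \begin{cases}
    \nu^\tau(X_f=j\mid X_e=i)-\nu^\tau(X_f=j)&\text{if }e\ne f,\\
    0&\text{if }e=f.
  \end{cases}
\]
\end{definition}

We call $\nu$ a \emph{Markov random field} on a graph with vertex set $E$ if it is a product of positive functions, each depending only on the coordinates in one clique.

\begin{proposition}[{\cite[Theorem 1.12]{CLV21}}]\label{prop:CLV}
Let $D\ge3$, and let $\nu$ be a Markov random field on a graph with $m$ vertices and maximum degree at most $D$.
If $\nu$ is $b$-marginally bounded and $\eta$-spectrally independent, then Glauber dynamics for $\nu$ satisfies
\[
  T_{\mathrm{mix}}(\epsilon)\le (D/b)^{O(\eta/b^2+1)}\cdot O\left(m\log\frac m\epsilon\right),
\]
where the implied constants are absolute.\footnote{The statement in \cite{CLV21} is phrased for pairwise interactions. Its proof uses the graph only through the fact that, under a pinning, the connected components of the unpinned set are independent. Its validity for Markov random fields is recorded in \cite[Section 2.2]{CLV24}, and \cite{FGY26} applies it in the same form.}
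\end{proposition}

\subsection{Spectral independence from stability}

For edge variables $\bz\in\mathbb C^E$ and fields $\bl\in\mathbb C^V$, define
\[
  Z_G(\bz;\bl)=\sum_{S\subseteq E}\ \prod_{e\in S}z_e\prod_{v\in V}\left(1+\lambda_v(-\rho)^{\deg_S(v)}\right).
\]
The next theorem is the main technical result of \cite{FGY26}. We prove it in Section~\ref{sec:stability}.

\begin{theorem}\label{thm:stability}
We have $\rho\lambda<1$.
Moreover, there is $\delta=\delta(\beta,\gamma,\lambda)>0$ such that, for every graph $G$, we have $Z_G(\bz;\bl)\ne0$ whenever all $\lambda_v\in[-\rho\lambda,\lambda]$ and all $|z_e-\theta|\le\delta\theta$.
\end{theorem}

The passage from stability to spectral independence is due to \cite{AASV21,CLV24}.
The case we need is just Cauchy's estimate.

\begin{lemma}\label{lem:cauchy}
Let $X$ be a random vector in $\{0,1\}^\Lambda$.
Suppose that $F=\Ex\prod_{f\in\Lambda}(1+t_fX_f)$ is non-zero whenever all $t_f\in\mathbb C$ satisfy $|t_f|\le\delta$.
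Then $\sum_{f\ne e}|\Cov(X_e,X_f)|\le\delta^{-2}$ for every $e\in\Lambda$.
\end{lemma}

\begin{proof}
For $f\ne e$, put $t_f=\xi_ft$, where $\xi_f\in\{\pm1\}$ is the sign of $\Cov(X_e,X_f)$.
Then $F=F_0(t)+t_eF_1(t)$, where
\[
  F_0(t)=1+t\sum_{f\ne e}\xi_f\Ex[X_f]+\cdots,\qquad
  F_1(t)=\Ex[X_e]+t\sum_{f\ne e}\xi_f\Ex[X_eX_f]+\cdots.
\]
If $|t|\le\delta$, then $F$ has no root $t_e$ with $|t_e|\le\delta$.
Hence $F_0(t)\ne0$, and $g=F_1/F_0$ satisfies $|g(t)|<1/\delta$.
Cauchy's estimate gives $\sum_{f\ne e}|\Cov(X_e,X_f)|=g'(0)\le\delta^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Consider the model with field $\lambda'\in(0,\lambda]$.
For every $k\ge0$ we have $\lambda'(-\rho)^k\in[-\rho\lambda,\lambda]$.
So every vertex factor lies in $[1-\rho\lambda,1+\lambda]$, and is positive by Theorem~\ref{thm:stability}.
Let $r=\frac{1-\rho\lambda}{1+\lambda}$.
Given all other edges, the odds that an edge is present lie between $\theta r^2$ and $\theta/r^2$.
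By averaging, $\mu$ is $b$-marginally bounded with $b=r^2\min\{1,\theta\}/(1+\theta)$.

Fix a pinning $\tau$, and let $k_v$ count the edges at $v$ that are pinned to $1$.
Then $\mu^\tau$ is the weighted subgraph model on $G'=(V,\Lambda)$ with fields $\lambda_v=\lambda'(-\rho)^{k_v}\in[-\rho\lambda,\lambda]$.
For $X\sim\mu^\tau$, the function $F$ in Lemma~\ref{lem:cauchy} is a positive multiple of $Z_{G'}(\bz;\bl)$ with $z_f=\theta(1+t_f)$.
By Theorem~\ref{thm:stability}, the lemma applies.
Since
\[
  \left|\Psi^\tau\big((e,i),(f,j)\big)\right|=\frac{|\Cov(X_e,X_f)|}{\mu^\tau(X_e=i)}\qquad(e\neq f),
\]
all absolute row sums of $\Psi^\tau$, and hence all its eigenvalues, are at most $\eta=2/(b\delta^2)$.

Finally, $\mu$ is a Markov random field on the line graph of $G$, which has $m\le\Delta n$ vertices and maximum degree at most $3\Delta$.
As $b$ and $\eta$ depend only on $\beta,\gamma,\lambda$, Proposition~\ref{prop:CLV} gives the result.
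\end{proof}

\section{Equivalent formulations}\label{sec:equivalence}

The identities in this section are from \cite{FGY26}, where they are obtained by holographic transformations.
We obtain them by expanding products.

\subsection{Weighted subgraphs}

Let $\phi_0=-\rho$, $\phi_1=1$, and $p=\rho\theta$.
Then $1-p=\frac{\beta+\gamma-2}{\beta\gamma-1}>0$, so $p\in(0,1)$.
Direct substitution gives $1+\theta=(1-p)\gamma$ and $1+\rho^2\theta=(1-p)\beta$. In other words,
\begin{equation}\label{eq:rank-one}
  1+\theta\phi_i\phi_j=(1-p)A_{i,j}\qquad\text{for }i,j\in\{0,1\}.
\end{equation}
Write $\bl(\sigma)=\prod_{v:\sigma_v=0}\lambda_v$.
Expanding the product over the vertices gives, for each $S\subseteq E$,
\begin{equation}\label{eq:expand}
  \prod_{v\in V}\left(1+\lambda_v(-\rho)^{\deg_S(v)}\right)
  =\sum_{\sigma\in\{0,1\}^V}\bl(\sigma)\prod_{uv\in S}\phi_{\sigma_u}\phi_{\sigma_v}.
\end{equation}
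Multiplying by $\prod_{e\in S}z_e$ and summing over $S$, we get
\begin{equation}\label{eq:spin-form}
  Z_G(\bz;\bl)=\sum_{\sigma\in\{0,1\}^V}\bl(\sigma)\prod_{uv\in E}\left(1+z_{uv}\phi_{\sigma_u}\phi_{\sigma_v}\right).
\end{equation}

\subsection{Random clusters}

The following procedure of \cite{FGY26} turns a subgraph into a spin configuration.
It generalises the couplings of \cite{ES88,GJ09,FGW23} for the Ising model.

\begin{lemma}\label{lem:convert}
Draw $S\sim\mu$, and form $R$ by adding to $S$ each other edge independently with probability $p$.
Independently for each connected component $H$ of $(V,R)$, give all its vertices spin $0$ or all its vertices spin $1$, with odds $\lambda^{|V(H)|}\rho^{|E(H)|}:1$.
The resulting configuration has law $\mu^{\spin}$.
\end{lemma}

\begin{proof}
Consider the distribution on pairs $(R,\sigma)$ proportional to
\[
  W(R,\sigma)=\lambda^{n_0(\sigma)}\prod_{uv\in R}(A_{\sigma_u,\sigma_v}-1)\ge0 .
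\]
Its $\sigma$-marginal is $\mu^{\spin}$, because $\sum_RW(R,\sigma)=w^{\spin}(\sigma)$.
For fixed $R$, the weight vanishes unless $\sigma$ is constant on each component $H$, and then $H$ contributes $\lambda^{|V(H)|}(\beta-1)^{|E(H)|}$ for spin $0$ and $(\gamma-1)^{|E(H)|}$ for spin $1$.
So the last step of the procedure samples $\sigma$ correctly given $R$.

It remains to check the law of $R$.
By \eqref{eq:expand} and then \eqref{eq:rank-one}, the probability of obtaining $R$ is proportional to
\begin{align*}
  (1-p)^{m-|R|}\sum_{S\subseteq R}p^{|R\setminus S|}w(S)
  &=(1-p)^{m-|R|}\sum_\sigma\lambda^{n_0(\sigma)}\prod_{uv\in R}\left(p+\theta\phi_{\sigma_u}\phi_{\sigma_v}\right)\\
  &=(1-p)^m\sum_\sigma W(R,\sigma).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Run Glauber dynamics for the number of steps given by Theorem~\ref{thm:mixing}, at a cost of $O(\Delta)$ per step.
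Apply the procedure of Lemma~\ref{lem:convert} to the result.
This takes time $O(n+m)$ and cannot increase the total variation distance.
The time bound holds uniformly for all fields in $(0,\lambda]$.
\end{proof}

\section{Stability of the partition function}\label{sec:stability}

In this section we prove Theorem~\ref{thm:stability}.
The model is Asano's proof \cite{Asa70} of the Lee--Yang theorem \cite{LY52}, which starts from disjoint edges and merges their endpoints.
Merging multiplies zeros together, up to sign, and the proof succeeds because the exterior of the unit disk is closed under this operation.
We look for another region with this property.

Fix $\kappa$ with $\max\{1,\lambda\}<\kappa<\lambda^\star$, and define $s>0$ by $e^{s\pi}=\kappa$.
With arguments taken in $(-\pi,\pi]$, put
\[
  N(x)=|x|\,e^{s|\arg x|},\qquad N(0)=0,\qquad \Omega=\{x\in\mathbb C: N(x)<\kappa\}.
\]
The function $N$ is continuous and invariant under conjugation, and it satisfies $N(x)\ge|x|$ and $N(tx)=tN(x)$ for $t\ge0$.
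Since $|\arg xy|\le|\arg x|+|\arg y|$ and $|\arg(-1/x)|=\pi-|\arg x|$, we also have
\begin{equation}\label{eq:N}
  N(xy)\le N(x)N(y),\qquad N(x)\,N(-1/x)=\kappa\quad(x\ne0),\qquad N(-1)=\kappa.
\end{equation}
The shape of $\Omega$ is suggested by the potential function of Guo and Lu \cite{GL18}.
Indeed, for $1<r<\kappa$, it meets the circle $|x|=r$ in an arc of length proportional to $r\log(\kappa/r)$, which is the form of their potential.

We need two lemmas, one for a single edge and one for merging.
Let $c=\cos\alpha=1/\sqrt{\beta\gamma}\in(0,1)$.

\begin{lemma}\label{lem:edge}
If $x,y\in\mathbb C$ satisfy $1+c(x+y)+xy=0$, then $\max\{N(x),N(y)\}\ge e^{s(\pi-\alpha)}$.
\end{lemma}

\begin{lemma}\label{lem:contraction}
Let $d\ge0$, and suppose that $P(x_1,\dots,x_d)=\sum_{I\subseteq[d]}a_I\prod_{j\in I}x_j$ has no zero in $\Omega^d$.
Then $a_\emptyset+a_{[d]}x$ has no zero in $\Omega$.
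\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The polynomial of a single edge is
\[
  Q_z(x,y)=\sum_{i,j\in\{0,1\}}(1+z\phi_i\phi_j)\,x^{1-i}y^{1-j}
  =(1+x)(1+y)+z(1-\rho x)(1-\rho y).
\]
Let $h=\sqrt{\gamma/\beta}$. By \eqref{eq:rank-one},
\[
  Q_\theta(hx,hy)=(1-p)\left(\gamma+h(x+y)+\beta h^2xy\right)=(1-p)\gamma\left(1+c(x+y)+xy\right).
\]
The condition $\kappa<\lambda^\star=h^{\pi/\alpha}$ says exactly that $he^{s(\pi-\alpha)}>\kappa$.
So, by Lemma~\ref{lem:edge}, $Q_\theta$ has no zero in $K\times K$, where $K=\{x:N(x)\le\kappa\}$.
As $K$ is compact, there is $\delta=\delta(\beta,\gamma,\lambda)>0$ such that $Q_z$ has no zero in $K\times K$ whenever $|z-\theta|\le\delta\theta$.

Next, $Q_\theta(-1,1/\rho)=0$ and $-1\in K$.
Hence $1/\rho\notin K$, that is, $1/\rho>\kappa>\lambda$.
This proves $\rho\lambda<1$.
Since $N(\lambda)=\lambda<\kappa$ and $N(-\rho\lambda)=\rho\lambda\kappa<\kappa$, we have $[-\rho\lambda,\lambda]\subseteq\Omega$.

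Now fix $G$, and $\bz$ with all $|z_e-\theta|\le\delta\theta$.
Introduce a variable $x_{v,e}$ for each edge $e$ and each endpoint $v$ of $e$.
The multi-affine polynomial
\[
  \prod_{e=uv\in E}Q_{z_e}(x_{u,e},x_{v,e})
\]
is non-zero when all its variables lie in $\Omega$.
Its terms correspond to assignments of spins to the pairs $(v,e)$, and $x_{v,e}$ occurs in a term exactly when $(v,e)$ has spin $0$.
Process the vertices one at a time.
At a vertex $v$ of degree $d$, regard the current polynomial as $P$ in the $d$ variables $x_{v,e}$, and replace it by $a_\emptyset+a_{[d]}\lambda_v$, where $\lambda_v$ is a new variable.
By Lemma~\ref{lem:contraction}, applied with the other variables fixed in $\Omega$, the new polynomial is again non-zero when all its variables lie in $\Omega$.
The step keeps the terms in which all pairs at $v$ have a common spin $\sigma_v$, and attaches the factor $\lambda_v$ if $\sigma_v=0$.
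(For an isolated vertex, it multiplies the polynomial by $1+\lambda_v$.)
So the final polynomial is \eqref{eq:spin-form}, and $Z_G(\bz;\bl)\ne0$ for all $\bl\in\Omega^V$.
\end{proof}

\subsection{Stability of one edge}

The idea is to move $x$ along a level curve of $N$, starting on the unit circle, and to check that $N(y)$ does not decrease.

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
The equation can be written as
\begin{equation}\label{eq:involution}
  (x+c)(y+c)=-(1-c^2),\qquad\text{or}\qquad y=M(x):=-\frac{1+cx}{x+c}.
\end{equation}
The first form shows that $\im x$ and $\im y$ have the same sign, while $\re(x+c)$ and $\re(y+c)$ have opposite signs.
Since $|1+cx|^2-|x+c|^2=(1-c^2)(1-|x|^2)$, the second form shows that $|x|<1$ implies $|y|>1$, and that $|x|=1$ implies $|y|=1$.
Swapping and conjugating $x$ and $y$ if necessary, we may therefore assume $|x|\ge1$ and $\im x\ge0$.

Write $N(x)=e^{s\psi}$, so that $\psi\ge\arg x\ge0$.
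If $\psi\ge\pi-\alpha$ we are done, so assume $\psi<\pi-\alpha$.
The path
\[
  x_t=e^{st+i(\psi-t)},\qquad 0\le t\le\psi-\arg x,
\]
runs from $e^{i\psi}$ to $x$, with $|x_t|\ge1$ and $0\le\arg x_t<\pi-\alpha$.
In particular it avoids $-c$ and $-1/c$.
So $y_t=M(x_t)$ is a smooth path that ends at $y$, avoids $0$, and stays in the closed upper half-plane.

At the start, $|x_0|=1$ and $\re x_0>-c$.
Hence $|y_0|=1$ and $\re y_0<-c=\cos(\pi-\alpha)$, which gives $N(y_0)>e^{s(\pi-\alpha)}$.

Along the path, $\log N(y_t)=\re\left[(1-is)\log y_t\right]$, where $\im\log y_t\in[0,\pi]$.
Differentiating \eqref{eq:involution} gives
\[
  \frac{d}{dt}\log y_t=(s-i)\,\frac{x_tM'(x_t)}{M(x_t)}=-(s-i)\,\frac{1-c^2}{B_t},
  \qquad\text{where } B_t=1+c^2+c\left(x_t+\frac1{x_t}\right).
\]
Since $(1-is)(s-i)=-i(1+s^2)$, we obtain
\[
  \frac{d}{dt}\log N(y_t)=(1+s^2)(1-c^2)\,\frac{\im B_t}{|B_t|^2}.
\]
This is non-negative, because $\im B_t=c\left(1-|x_t|^{-2}\right)\im x_t\ge0$.
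Therefore $N(y)\ge N(y_0)>e^{s(\pi-\alpha)}$.
\end{proof}

\subsection{Stability under contraction}

Lemma~\ref{lem:contraction} is the Asano--Ruelle contraction \cite{Asa70,Rue71} for our region.
We follow the proof by Vieta's formula in \cite{GLL20}.

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
As $0\in\Omega$, we have $a_\emptyset\ne0$, and so we can factorise
\[
  P(t,\dots,t)=a_\emptyset\prod_{j=1}^d(1+\omega_jt)
\]
with $\omega_j\in\mathbb C$, some of which may be zero.
If $\omega_j\ne0$, then the root $-1/\omega_j$ lies outside $\Omega$, so $N(\omega_j)\le1$ by \eqref{eq:N}.
Thus $\omega=\prod_j\omega_j$ satisfies $N(\omega)\le1$.
Comparing coefficients of $t^d$ gives $a_{[d]}=a_\emptyset\omega$.
For $x\in\Omega$ we have $N(\omega x)<\kappa=N(-1)$, and hence $a_\emptyset+a_{[d]}x=a_\emptyset(1+\omega x)\ne0$.
\end{proof}

\begin{remark}
The two lemmas hold for every $\kappa>1$ and $\alpha\in(0,\pi/2)$.
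Take $\kappa=\lambda^\star$, and use the edge polynomial $\gamma+x+y+\beta xy$ in the proof above.
Then, for all $\gamma>\beta>0$ with $\beta\gamma>1$ and on every graph, the two-spin partition function with complex fields $\lambda_v$ is non-zero whenever
\[
  |\lambda_v|\,(\lambda^\star)^{|\arg\lambda_v|/\pi}<\lambda^\star\qquad\text{for all }v.
\]
This region contains $[0,\lambda^\star)$, so we recover the zero-freeness theorem of \cite{GLL20} without its assumption of minimum degree two.
\end{remark}

\section{Counting by simulated annealing}\label{sec:annealing}

As in \cite{FGY26}, we anneal the external field along a fixed geometric schedule.
See \cite{SVV09} for the general method.

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Let $Z_i$ and $\mu_i$ be the partition function and the Gibbs distribution of the two-spin system with field $\lambda e^{-i/n}$, so that $Z_0=Z^{\spin}$.
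Choose $\ell\ge1$, with $\ell=O(n\log\frac n\epsilon)$, such that $n\lambda e^{-\ell/n}\le\epsilon/10$.
The all-$1$ configuration has weight $\gamma^m$, and no entry of $A$ exceeds $\gamma$. Hence
\[
  \gamma^m\le Z_\ell\le\gamma^m\left(1+\lambda e^{-\ell/n}\right)^n\le e^{\epsilon/10}\gamma^m .
\]
Draw $\sigma^{(i)}\sim\mu_i$ independently for $0\le i<\ell$, and let $Y=\prod_{i=0}^{\ell-1}e^{-n_0(\sigma^{(i)})/n}$.
The $i$th factor has mean $Z_{i+1}/Z_i\in[1/e,1]$ and second moment $Z_{i+2}/Z_i$.
Both products telescope, and $Z_{\ell+1}\le Z_\ell$, so
\[
  \Ex[Y]=\frac{Z_\ell}{Z_0},\qquad
  \frac{\Ex[Y^2]}{\Ex[Y]^2}=\frac{Z_0Z_{\ell+1}}{Z_1Z_\ell}\le e .
\]
Let $\overline Y$ be the average of $k=\lceil300/\epsilon^2\rceil$ independent copies of $Y$.
By Chebyshev's inequality, $|\overline Y/\Ex[Y]-1|\le\epsilon/3$ with probability at least $9/10$.
In that case the output $\widehat Z=\gamma^m/\overline Y$ satisfies
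\[
  \frac{\widehat Z}{Z_0}=\frac{\gamma^m}{Z_\ell}\cdot\frac{\Ex[Y]}{\overline Y}
  \in\left[\frac{e^{-\epsilon/10}}{1+\epsilon/3},\ \frac1{1-\epsilon/3}\right]\subseteq[1-\epsilon,1+\epsilon].
\]

We generate the $k\ell$ samples using Theorem~\ref{thm:sampling}, each with error $1/(10k\ell)$.
This lowers the success probability by at most $1/10$.
All the fields lie in $(0,\lambda]$, so each sample costs $O(\Delta^Cn\log\frac n\epsilon)$ with the same constants.
The total time is $O\left(\Delta^C\frac{n^2}{\epsilon^2}\log^2\frac n\epsilon\right)$.
\end{proof}

\end{document}
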